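\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\Pr{\mathop{\mathrm{I\!P}}\nolimits}
\newcommand{\Ex}{\mathop{\mathrm{I\!E}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\Rqqsym}{\R_{\rm sym}^{q\times q}}
\newcommand{\Rqqsympd}{\R_{{\rm sym},+}^{q\times q}}

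\begin{document}

\title{Robust Scatter with the Independence Property\\
	without Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust functionals of scatter are applied to pairwise differences in order to make them block-diagonal at distributions with independent blocks. Nordhausen and Tyler conjectured that this symmetrization cannot be avoided. We disprove the conjecture. The ordinary $S$-functional with Gaussian weights has the block independence property on its whole domain, without moment or symmetry conditions, and it can be tuned to the maximal breakdown point. Conversely, no other weight function has this property. We also show that the estimating equations of this functional have exactly one solution at and near every log-concave distribution, and that the estimated off-diagonal blocks are of order $n^{-1/2}$ at every product distribution in its domain. Finally, we prove a second conjecture of Nordhausen and Tyler as far as robust functionals are concerned: in dimension $q \ge 3$, a functional of scatter which vanishes for every independent pair of coordinates has breakdown point zero at the normal distribution.
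\end{abstract}

\paragraph{AMS subject classifications:}
62H12, 62G35, 62H05.

\paragraph{Key words:}
Block independence property, breakdown point, independent component analysis, log-concavity, $S$-functional, symmetrization.

%=======================
\section{Introduction}
\label{sec:introduction}
%=======================

Let $X_1, \ldots, X_n$ be independent random vectors with distribution $P$ on $\R^q$, $q \ge 2$, and let $\hat{P}_n$ be their empirical distribution. Several methods of multivariate analysis rest on just two features of the covariance matrix: it is affine equivariant, and it is block-diagonal if $P$ has independent blocks. Examples are independent component analysis (ICA), independent subspace analysis and regression with a random design, see \cite{Oja_etal_2006}, \cite{Tyler_etal_2009} and \cite{Nordhausen_Tyler_2015}. The familiar robust substitutes for the covariance matrix keep the first feature, but they may lose the second one as soon as two blocks are skewed. The standard remedy is to apply them to the symmetrized distribution
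\[
	Q(P) \ := \ \LL(X_1 - X_2) ,
\]
see \cite{Duembgen_1998}, \cite{Sirkiae_etal_2007} and \cite{Roelant_etal_2009}. For a sample, this means working with $n(n-1)/2$ differences. \cite{Miettinen_etal_2016} and \cite{Duembgen_Nordhausen_2022} reduce this cost by means of incomplete $U$-statistics.

Behind this work stands the question whether differences are needed at all. It was raised by \citet[Section~3.2]{Nordhausen_Tyler_2015}, who conjectured that only symmetrized functionals of scatter are diagonal at all distributions with independent coordinates. \cite{Virta_2018} lists it as an open problem.

We show that differences are not needed. Fix $\alpha \in [1/2,1)$, and minimize $\det(\Sigma)$ over all pairs $(\mu,\Sigma)$ such that
\begin{equation}
\label{eq:constraint}
	\int \exp \bigl( - (x - \mu)^\top \Sigma^{-1} (x - \mu)/2 \bigr) \, P(dx) \ \ge \ \alpha .
\end{equation}
This is an $S$-functional in the spirit of \cite{Davies_1987} and \cite{Lopuhaa_1989}, with an exponential loss in place of the usual biweight. Our main result is that \textsl{every minimizer $\Sigma$ is block-diagonal whenever $P$ has independent blocks}. The only assumption is that hyperplanes have mass bounded away from $\alpha$, which guarantees that minimizers exist. For $\alpha = 1/2$, the breakdown point is $1/2$ at any distribution with a density. A converse shows that the Gaussian weight function in \eqref{eq:constraint} is the only one which works.

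The usual objection to $S$-functionals is that they solve a non-convex problem. The uniqueness theorems we know of require elliptical symmetry \citep{Davies_1987} or, up to an affine map, invariance under permutations and sign changes \citep{Tatsuoka_Tyler_2000}. They exclude skewed distributions, which are the ones of interest here. We prove that for Gaussian weights, the estimating equations have exactly one solution at every log-concave distribution and in a weak neighborhood of it. There the usual reweighting algorithm finds the global minimizer from any starting point.

\citet[Section~3.3]{Nordhausen_Tyler_2015} also conjectured that the covariance matrix is the only functional of scatter whose entry $(j,k)$ vanishes whenever the coordinates $j$ and $k$ are independent, regardless of the other coordinates. We prove that for $q \ge 3$, no robust functional has this property.

Gaussian weights have been used in ICA before. \cite{Mollah_etal_2007} and \cite{Chen_etal_2012} prewhiten data with minimum divergence estimators, which involve such weights. The fact that a Gaussian weight function with a diagonal matrix preserves independence is exploited by \cite{Todros_Hero_2013} and in the Gaussian damping of \cite{Anderson_etal_2015}. That fact helps only after the independent blocks have been orthogonalized by other means, and this is the task for which symmetrization is used. The point of the present paper is that the minimization performs the orthogonalization by itself.

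Section~\ref{sec:functionals} introduces the functionals. The results about independence are stated in Section~\ref{sec:independence}, those about uniqueness and asymptotics in Section~\ref{sec:asymptotics}. Section~\ref{sec:examples} gives numerical values of efficiency and breakdown point. The proofs are collected in Section~\ref{sec:proofs}. They use two inequalities for reweighted distributions which are derived in Appendix~\ref{sec:auxiliary}.

%======================================
\section{Functionals of Scatter}
\label{sec:functionals}
%======================================

We write $\Rqqsym$ and $\Rqqsympd$ for the symmetric and the symmetric positive definite $q \times q$ matrices, and $\|\cdot\|$ for the Euclidean or Frobenius norm. Symmetric matrices are compared in the Loewner order. Topological statements about distributions refer to weak convergence. The standard normal distribution on $\R^q$ is $N := \NN_q(0,I_q)$, and $\phi$ is the standard normal density on $\R$.

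%-------------------------------------------------
\subsection{Equivariance and independence properties}
%-------------------------------------------------

A functional of scatter is a map $\bSigma$ from an affine invariant family of distributions to $\Rqqsympd$ such that $\bSigma(\LL(BX + b)) = B \bSigma(\LL(X)) B^\top$ for nonsingular matrices $B$ and $b \in \R^q$. A functional of location $\bmu$ satisfies $\bmu(\LL(BX + b)) = B \bmu(\LL(X)) + b$. Following \cite{Nordhausen_Tyler_2015}, we distinguish three properties of $\bSigma$, listed in increasing order of strength. In each case $X \sim P$.

\paragraph{Joint independence property.}
$\bSigma(P)$ is diagonal if all coordinates of $X$ are independent.

\paragraph{Block independence property.}
If $X$ is partitioned into independent subvectors $X_{\rm a}$ and $X_{\rm b}$, then the corresponding off-diagonal block $\bSigma(P)_{\rm ab}$ is zero. The case of more than two blocks follows by separating one block at a time from the others.

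\paragraph{Pairwise independence property.}
$\bSigma(P)_{jk} = 0$ if the $j$-th and $k$-th coordinates of $X$ are independent.

%-------------------------------------------------
\subsection{$S$-functionals with Gaussian weights}
%-------------------------------------------------

For $\theta = (\mu,\Sigma)$ in $\Theta := \R^q \times \Rqqsympd$ let
\[
	D_\theta(x) \ := \ (x - \mu)^\top \Sigma^{-1} (x - \mu) ,
	\quad
	w_\theta \ := \ \exp(- D_\theta/2) ,
	\quad
	F(\theta,P) \ := \ \int w_\theta \, dP ,
\]
and $\det(\theta) := \det(\Sigma)$. The reweighted distribution
\[
	P_\theta(dx) \ := \ F(\theta,P)^{-1} w_\theta(x) \, P(dx)
\]
has finite moments of all orders. Its mean and covariance matrix are denoted by $m(\theta,P)$ and $C(\theta,P)$.

Throughout, $\alpha \in [1/2,1)$ is fixed. Let $\Delta(P)$ be the supremum of $P(H)$ over all affine hyperplanes $H \subset \R^q$, and let $\PP_\alpha$ be the family of all $P$ with $\Delta(P) < \alpha$. For $P \in \PP_\alpha$ we define
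\[
	\Sol(P) \ := \ \mathop{\rm arg\,min} \bigl\{ \det(\theta) : \theta \in \Theta, \ F(\theta,P) \ge \alpha \bigr\} .
\]
This set is affine equivariant. The corresponding estimating equations are
\begin{equation}
\label{eq:estimating}
	F(\theta,P) \ = \ \alpha ,
	\quad
	m(\theta,P) \ = \ \mu ,
	\quad
	C(\theta,P) \ = \ c \, \Sigma \quad\text{for some} \ c > 0 .
\end{equation}
The next proposition is of a standard type, cf.\ \cite{Davies_1987} and \cite{Lopuhaa_1989}. We include a proof because our weights do not have compact support.

\begin{Proposition}
\label{prop:basic}
The family $\PP_\alpha$ is open, and the following statements hold for $P \in \PP_\alpha$.

\noindent
{\bf (a)} The set $\Sol(P)$ is nonempty and compact. Any $\theta \in \Sol(P)$ solves \eqref{eq:estimating}, and $F(\theta',P) \le \alpha$ whenever $\det(\theta') \le \det(\theta)$. Any solution of \eqref{eq:estimating} satisfies $c \le (2/q) \log(1/\alpha) \le \log 2$.

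\noindent
{\bf (b)} Let $P_k \to P$, and let $\theta_k$ solve \eqref{eq:estimating} for $P_k$. Then $(\theta_k)_k$ is relatively compact in $\Theta$, and its cluster points solve \eqref{eq:estimating} for $P$. If $\theta_k \in \Sol(P_k)$ for all $k$, they belong to $\Sol(P)$.

\noindent
{\bf (c)} Let $0 \le \epsilon < \min\{1 - \alpha, \alpha - \Delta(P)\}$. Then all distributions $\check{P}$ with $\sup_B |\check{P}(B) - P(B)| \le \epsilon$ belong to $\PP_\alpha$, and the sets $\Sol(\check{P})$ are contained in a common compact subset of $\Theta$.
\end{Proposition}

\paragraph{A single-valued version.}
Let $\bSigma_\alpha(P)$ be the matrix $\Gamma$ of smallest determinant such that $\Gamma \ge \Sigma$ for all $(\mu,\Sigma) \in \Sol(P)$. It exists and is unique, because $\Gamma^{-1}$ maximizes the strictly concave function $\log\det$ over a compact convex set which contains a positive definite matrix. Thus $\bSigma_\alpha$ is a functional of scatter on $\PP_\alpha$, and $\bSigma_\alpha(P) = \Sigma$ if $\Sol(P) = \{(\mu,\Sigma)\}$. If $\lambda I_q \le \Sigma \le \Lambda I_q$ on $\Sol(P)$, then $\bSigma_\alpha(P) \ge \lambda I_q$ and $\det(\bSigma_\alpha(P)) \le \Lambda^q$. Hence the compactness statements above carry over to $\bSigma_\alpha$.

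\paragraph{Breakdown point.}
By part~(c), the breakdown point of $\bSigma_\alpha$ is at least $1 - \alpha$ if $\Delta(P) = 0$. For $n > q$ observations in general position, $\Delta(\hat{P}_n) = q/n$. With $\alpha = (n+q)/(2n)$, one then has to replace at least $\lfloor (n-q+1)/2 \rfloor$ observations to cause breakdown. This is the largest possible number for an affine equivariant estimator of scatter \citep{Davies_1987}.

%================================
\section{Independence Properties}
\label{sec:independence}
%================================

Here is our main result.

\begin{Theorem}
\label{thm:main}
Let $P \in \PP_\alpha$, and suppose that $X \sim P$ consists of independent subvectors $X_{\rm a}$ and $X_{\rm b}$. Then $\Sigma_{\rm ab} = 0$ for every $(\mu,\Sigma) \in \Sol(P)$. In particular, $\bSigma_\alpha$ has the block independence property.
\end{Theorem}

For instance, consider a regression model $X_{\rm b} = B X_{\rm a} + Z$ with independent $X_{\rm a}$ and $Z$. Theorem~\ref{thm:main} and equivariance yield $\Sigma_{\rm ba}^{} \Sigma_{\rm aa}^{-1} = B$, however skewed or heavy-tailed the design and the errors are.

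For ICA one obtains more than a whitening matrix.

\begin{Corollary}
\label{cor:reweighting}
Let $P \in \PP_\alpha$, $\theta \in \Sol(P)$, $X \sim P$ and $\tilde{X} \sim P_\theta$. For any nonsingular matrix $B$ and any partition of the coordinates, the blocks of $BX$ are independent if and only if the blocks of $B\tilde{X}$ are independent. In that case, a block of $BX$ is Gaussian if and only if the same block of $B\tilde{X}$ is Gaussian.
\end{Corollary}

So $P$ and $P_\theta$ have the same unmixing matrices and the same Gaussian components, while $P_\theta$ has sub-Gaussian tails. Methods of ICA or independent subspace analysis which are based on moments can therefore be applied to $P_\theta$, even if $P$ has no moments.

To refute the first conjecture of \cite{Nordhausen_Tyler_2015}, we also have to make sure that $\bSigma_\alpha$ is not a symmetrized functional in disguise.

\begin{Proposition}
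\label{prop:not.symmetrized}
There exist distributions $P$ and $P'$ with Lebesgue densities such that $Q(P) = Q(P')$, while $\bSigma_\alpha(P)$ and $\bSigma_\alpha(P')$ are not proportional.
\end{Proposition}

Next we turn to the converse. For $M$-functionals of maximum likelihood type, and for $S$- and $MM$-functionals, the stationarity conditions have the form
\begin{equation}
\label{eq:general.u}
\begin{split}
	\int u(D_\theta(x)) \, (x - \mu) \, P(dx) \ &= \ 0 , \\
	\int u(D_\theta(x)) \, (x - \mu)(x - \mu)^\top \, P(dx) \ &\in \ \{ t \Sigma : t \in \R \}
\end{split}
\end{equation}
with some weight function $u$. These classes differ in the way the scale of $\Sigma$ is determined, and we leave that unspecified.

\begin{Theorem}
\label{thm:converse}
Let $u : [0,\infty) \to [0,\infty)$ be bounded, measurable and not almost everywhere zero. Let $\bmu$ and $\bSigma$ be functionals of location and scatter which are defined on a neighborhood of $N$ and continuous at $N$. Suppose that $\theta = (\bmu(P),\bSigma(P))$ satisfies \eqref{eq:general.u} for all $P$ in this neighborhood which have a Lebesgue density. If $\bSigma$ has the joint independence property, then there are constants $\beta, \gamma > 0$ such that
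\[
	u(s) \ = \ \gamma \exp(-\beta s) \quad\text{for almost all} \ s \ge 0 .
\]
\end{Theorem}

The constant $\beta$ can be absorbed into the scale of $\Sigma$, so Gaussian weights are the only possible choice. The results of Section~\ref{sec:asymptotics} show that our functional does satisfy the assumptions of Theorem~\ref{thm:converse}.

For $q = 2$, the three independence properties coincide. In higher dimensions, the pairwise property is incompatible with robustness, with or without symmetrization.

\begin{Theorem}
\label{thm:pairwise}
Let $q \ge 3$, $\epsilon \in (0,1)$ and $t > 0$. There exists a distribution $R$, with a Lebesgue density and finite moments of all orders, such that the following is true for $P := (1 - \epsilon) N + \epsilon R$. Any functional of scatter $\bSigma$ which has the pairwise independence property and is defined at $P$ satisfies
\[
	\bSigma(P)_{33} \ \ge \ t^2 \, \bSigma(P)_{11} .
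\]
In particular, such a functional has breakdown point zero at $N$, and it cannot be both defined near $N$ and continuous at $N$.
\end{Theorem}

This is the part of the second conjecture of \cite{Nordhausen_Tyler_2015} which concerns robust functionals. Some qualification of the conjecture is unavoidable. One could use the covariance matrix for all distributions with two independent nonzero linear forms, and any other functional of scatter for the remaining ones.

%==============================================
\section{Uniqueness and Asymptotic Expansions}
\label{sec:asymptotics}
%==============================================

We call $P \in \PP_\alpha$ \textsl{regular} if $\Sol(P)$ consists of one point $\btheta(P)$, and if the restriction of $F(\cdot,P)$ to the manifold $\{\theta : \det(\theta) = \det(\btheta(P))\}$ has a negative definite Hessian at this point. The reweighting algorithm for $P$ iterates the map
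\[
	T(\theta) \ := \ \bigl( m(\theta,P), \, t \, C(\theta,P) \bigr) ,
\]
where $t > 0$ is the unique number such that $F(T(\theta),P) = \alpha$. For $\hat{P}_n$, one step takes $O(nq^2)$ operations and the solution of one monotone scalar equation.

\begin{Theorem}
\label{thm:logconcave}
Any distribution with a log-concave density has a neighborhood $\mathcal{U} \subset \PP_\alpha$ with the following properties. Every $P \in \mathcal{U}$ is regular, $\btheta(P)$ is the only solution of \eqref{eq:estimating}, and the reweighting algorithm for $P$ converges to $\btheta(P)$ from any starting point in $\Theta$.
\end{Theorem}

Neither symmetry nor independence is assumed here. For a sample from a log-concave distribution, the theorem applies almost surely to $\hat{P}_n$ for all large $n$, even if a sufficiently small fraction of the observations is replaced with arbitrary points. An example is the distribution with independent exponential coordinates in the simulations of \cite{Duembgen_Nordhausen_2022}.

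Beyond log-concavity, regularity is the generic case. It implies differentiability in the sense used for symmetrized $M$-functionals by \cite{Duembgen_Nordhausen_2022}.

\begin{Proposition}
\label{prop:regular}
The regular distributions form an open and dense subset of $\PP_\alpha$. For any regular $P$ there is a bounded, continuous function $J : \R^q \to \R^q \times \Rqqsym$ such that $\int J \, dP = 0$ and
\[
	\btheta(\check{P}) \ = \ \btheta(P) + \int J \, d\check{P}
		+ o \Bigl( \Bigl\| \int J \, d\check{P} \Bigr\| \Bigr)
	\quad\text{as} \ \check{P} \to P .
\]
In particular, $\sqrt{n} \bigl( \btheta(\hat{P}_n) - \btheta(P) \bigr)$ has a centered Gaussian limit as $n \to \infty$.
\end{Proposition}

For the off-diagonal blocks at a product distribution, regularity is not needed, and the influence function is explicit. Note that for $P \in \PP_\alpha$, almost surely $\hat{P}_n \in \PP_\alpha$ for all large $n$.

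\begin{Theorem}
\label{thm:asymptotics}
Let $P$ be as in Theorem~\ref{thm:main}, and let $\hat{\theta}_n = (\hat{\mu}_n,\hat{\Sigma}_n)$ be a measurable selection from $\Sol(\hat{P}_n)$. Then
\[
	(\hat{\Sigma}_n)_{\rm ab} \ = \ O_p(n^{-1/2}) .
\]
If $\Sol(P)$ consists of one point $\theta = (\mu,\Sigma)$, with constant $c$ in \eqref{eq:estimating}, then
\[
	(\hat{\Sigma}_n)_{\rm ab} \ = \ \frac{1}{\alpha c (1 - c)}
		\int w_\theta(x) \, (x_{\rm a} - \mu_{\rm a}) (x_{\rm b} - \mu_{\rm b})^\top \, \hat{P}_n(dx)
		+ o_p(n^{-1/2}) .
\]
\end{Theorem}

Two limitations remain. We do not claim that $\bSigma_\alpha$ is continuous at distributions for which $\Sol(P)$ has several elements, whereas symmetrized $M$-functionals are continuous on their whole domain. Moreover, Theorem~\ref{thm:main} is about global minimizers, and outside the setting of Theorem~\ref{thm:logconcave} we have no guarantee that the reweighting algorithm finds one.

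%===============================
\section{Numerical Illustration}
\label{sec:examples}
%===============================

At the normal distribution, the efficiency can be computed exactly. For $P = N$, Theorem~\ref{thm:logconcave} and equivariance imply that $\theta = \btheta(N)$ has the form $(0,\sigma^2 I_q)$. Since $F(\theta,N) = (1 + \sigma^{-2})^{-q/2}$ and $C(\theta,N) = (1 + \sigma^{-2})^{-1} I_q$, equations \eqref{eq:estimating} give
\[
	c \ = \ 1 - \alpha^{2/q}
	\quad\text{and}\quad
	\sigma^2 \ = \ (1 - c)/c .
\]
Furthermore, $\int w_\theta(x)^2 x_1^2 x_2^2 \, N(dx) = (1 + 2\sigma^{-2})^{-(q+4)/2}$. Inserting this into Theorem~\ref{thm:asymptotics} shows that the correlation coefficients derived from $\hat{\Sigma}_n$, multiplied by $\sqrt{n}$, have asymptotic variance $(1 - c^2)^{-(q+4)/2}$. Their efficiency relative to the sample correlations is therefore
\[
	\bigl( 1 - (1 - \alpha^{2/q})^2 \bigr)^{(q+4)/2} .
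\]
Table~\ref{tab:efficiency} shows some values. For comparison, it contains the contamination breakdown point $1 - \sqrt{1 - 1/q}$ of the symmetrized version of Tyler's functional at smooth distributions \citep{Duembgen_Tyler_2005}. In dimension $q = 10$, the latter is about $5\%$, while $\bSigma_{1/2}$ combines a breakdown point of $50\%$ with an efficiency of $89\%$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
	$q$ & 2 & 5 & 10 & 20 & 50 \\
	\hline
	Efficiency for $\alpha = 1/2$ & 0.422 & 0.762 & 0.888 & 0.947 & 0.980 \\
	Efficiency for $\alpha = 3/4$ & 0.824 & 0.948 & 0.978 & 0.990 & 0.996 \\
	\hline
	Breakdown point, symmetrized Tyler & 0.293 & 0.106 & 0.051 & 0.025 & 0.010
\end{tabular}
\caption{Gaussian efficiency of $\bSigma_\alpha$, whose breakdown point at $N$ is at least $1 - \alpha$ in every dimension.}
\label{tab:efficiency}
\end{table}

%=================
\section{Proofs}
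\label{sec:proofs}
%=================

By means of an affine transformation, any given parameter can be moved to $\theta = (0,I_q)$. The curves $\theta(t) := (tv, \exp(tA))$ with $v \in \R^q$, $A \in \Rqqsym$ and $\tr(A) = 0$ lie in the manifold $\{\det = 1\}$, and they exhaust its tangent vectors at $\theta$. As $t \to 0$,
\begin{equation}
\label{eq:Taylor}
	\log \frac{w_{\theta(t)}(x)}{w_\theta(x)} \
	= \ t f(x) - \frac{t^2}{2} \Bigl( \|v\|^2 + 2 v^\top A x + \frac{\|Ax\|^2}{2} \Bigr) + O(t^3) ,
\end{equation}
where $f(x) := v^\top x + x^\top A x/2$. All derivatives of $w_\theta(x)$ with respect to $\theta$ are continuous, and they are bounded uniformly in $x \in \R^q$ and locally uniformly in $\theta$. This remains true after multiplication with a polynomial in $x$. Hence we may differentiate under integral signs.

\begin{proof}[\bf Proof of Proposition~\ref{prop:basic}]
\textbf{Step~1.}
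Let $P_k \to P$, and let $\theta_k = (\mu_k,\Sigma_k)$ satisfy $\liminf_k F(\theta_k,P_k) > \Delta(P)$. We claim that $M_k := \Sigma_k^{-1/2}$ and $z_k := M_k \mu_k$ are bounded.

Otherwise, along a subsequence, $r_k := \|M_k\| + \|z_k\| \to \infty$ and $(M_k,z_k)/r_k \to (M,z) \ne 0$. Let $X^{(k)} \sim P_k$ and $X \sim P$. For any $\delta > 0$,
\[
	F(\theta_k,P_k) \ \le \ \Pr \bigl( \|M_k X^{(k)} - z_k\|/r_k \le \delta \bigr) + \exp(-\delta^2 r_k^2/2) .
\]
By the portmanteau theorem, the upper limit of the right-hand side is at most $\Pr(\|MX - z\| \le \delta)$. As $\delta \downarrow 0$, this tends to $\Pr(MX = z) \le \Delta(P)$, a contradiction.

If in addition $\det(\Sigma_k)$ is bounded, then the eigenvalues of $\Sigma_k$ are bounded away from $0$ and $\infty$, and $\mu_k = \Sigma_k^{1/2} z_k$ is bounded. So $(\theta_k)_k$ is relatively compact in $\Theta$.

The same portmanteau argument applies to hyperplanes $\{x : b_k^\top x = t_k\}$ with $\|b_k\| + |t_k| = 1$. It shows that $\limsup_k \Delta(P_k) \le \Delta(P)$, so $\PP_\alpha$ is open.

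\textbf{Step~2.}
For any $(\mu,\Sigma) \in \Theta$, the function $t \mapsto F((\mu,t\Sigma),P)$ is continuous and strictly increasing on $(0,\infty)$, with limits $P(\{\mu\}) < \alpha$ and $1$. Thus the constraint $F(\cdot,P) \ge \alpha$ can be satisfied, and Step~1 with $P_k = P$ shows that $\Sol(P)$ is nonempty and compact.

Let $\theta \in \Sol(P)$. If $\det(\theta') \le \det(\theta)$ and $F(\theta',P) > \alpha$, then we could shrink the matrix in $\theta'$ without violating the constraint, which contradicts minimality. Hence $F(\theta,P) = \alpha$, and $\theta$ maximizes $F(\cdot,P)$ among parameters with the same determinant. Assume that $\theta = (0,I_q)$. By \eqref{eq:Taylor}, $\theta$ is a critical point of $F(\cdot,P)$ on $\{\det = 1\}$ if and only if $\int f \, dP_\theta = 0$ for all $v$ and all $A$ with trace zero. This means that $m(\theta,P) = 0$ and $C(\theta,P) = c I_q$. Here $c > 0$, because $P$ is not a point mass.

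For any solution of \eqref{eq:estimating}, nonnegativity of the Kullback--Leibler divergence yields
\[
	0 \ \le \ \int \log(w_\theta/\alpha) \, dP_\theta \ = \ - cq/2 + \log(1/\alpha) .
\]
This completes the proof of part~(a).

\textbf{Step~3.}
In the setting of part~(b), Step~1 shows that any subsequence has a further subsequence along which $(M_k,z_k)$ converges to some $(M,z)$. Then $M_k X^{(k)} - z_k$ converges in distribution to $Y := MX - z$. With $W := \exp(-\|Y\|^2/2)$, the limit of \eqref{eq:estimating} reads
\[
	\Ex(W) = \alpha , \quad \Ex(WY) = 0 , \quad \Ex(W YY^\top) = \alpha c I_q
\]
for some $c \ge 0$. If $c = 0$, then $Y = 0$ and $\alpha = 1$, which is excluded. So the weighted covariance matrix of $Y$ is nonsingular, and hence $M$ is nonsingular. Thus $\theta_k$ converges to $\theta := (M^{-1}z, M^{-2}) \in \Theta$, which solves \eqref{eq:estimating} for $P$.

Now suppose that $\theta_k \in \Sol(P_k)$, and let $(\mu_*,\Sigma_*) \in \Sol(P)$. For any $t > 1$, eventually $F((\mu_*,t\Sigma_*),P_k) > \alpha$. Therefore $\det(\theta) \le t^q \det(\Sigma_*)$, and $t \downarrow 1$ shows that $\theta \in \Sol(P)$.

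\textbf{Step~4.}
In the setting of part~(c), $\Delta(\check{P}) \le \Delta(P) + \epsilon < \alpha$ and $|F(\cdot,\check{P}) - F(\cdot,P)| \le \epsilon$. Choose $\theta_0$ with $F(\theta_0,P) \ge \alpha + \epsilon$. Then every $\theta \in \Sol(\check{P})$ satisfies $\det(\theta) \le \det(\theta_0)$ and $F(\theta,P) \ge \alpha - \epsilon > \Delta(P)$. By Step~1, these two inequalities define a compact set.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We represent $F(\theta,P)$ as an average of its values at block-diagonal parameters with the same determinant, and then we analyze the case of equality. The first part resembles the usual tensorization argument for inequalities of Brascamp--Lieb type.

Let $P = P_{\rm a} \otimes P_{\rm b}$ and $\theta = (\mu,\Sigma) \in \Sol(P)$. We use the symbols $w$ and $F$ for the single blocks too. Define
\[
	B \ := \ \Sigma_{\rm ba}^{} \Sigma_{\rm aa}^{-1} ,
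	\quad
	S \ := \ \Sigma_{\rm bb} - B \Sigma_{\rm ab} ,
	\quad
	\nu(z) \ := \ \mu_{\rm b} + B(z - \mu_{\rm a}) ,
\]
and $\theta_{\rm a} := (\mu_{\rm a},\Sigma_{\rm aa})$. Then $\det(\Sigma) = \det(\Sigma_{\rm aa}) \det(S)$, and the factorization of a Gaussian density into a marginal and a conditional density gives
\[
	w_\theta(x) \ = \ w_{\theta_{\rm a}}(x_{\rm a}) \, w_{(\nu(x_{\rm a}),S)}(x_{\rm b}) .
\]
Consider the parameters
\[
	\theta_z \ := \ \left( \begin{bmatrix} \mu_{\rm a} \\ \nu(z) \end{bmatrix} ,
		\begin{bmatrix} \Sigma_{\rm aa} & 0 \\ 0 & S \end{bmatrix} \right) .
\]
They satisfy $\det(\theta_z) = \det(\theta)$ and $F(\theta_z,P) = F(\theta_{\rm a},P_{\rm a}) \, F((\nu(z),S),P_{\rm b})$. By Fubini's theorem,
\[
	\alpha \ = \ F(\theta,P)
	\ = \ \int w_{\theta_{\rm a}}(z) \, F((\nu(z),S),P_{\rm b}) \, P_{\rm a}(dz)
	\ = \ \int F(\theta_z,P) \, (P_{\rm a})_{\theta_{\rm a}}(dz) .
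\]
According to Proposition~\ref{prop:basic}~(a), $F(\theta_z,P) \le \alpha$ for all $z$. Since $(P_{\rm a})_{\theta_{\rm a}}$ is a probability measure equivalent to $P_{\rm a}$, equality holds for $P_{\rm a}$-almost all $z$. For these $z$, the parameter $\theta_z$ belongs to $\Sol(P)$ and solves \eqref{eq:estimating}.

All $\theta_z$ have the same matrix component. By Lemma~\ref{lem:two.centers} in the appendix, two solutions of \eqref{eq:estimating} with the same matrix component coincide. Thus $B X_{\rm a}$ is almost surely constant. Since $P$ is not concentrated on a hyperplane, $B = 0$, that is, $\Sigma_{\rm ab} = 0$.

Finally, let $U := \diag(I,-I)$ with blocks of the same sizes. We have shown that $U \Sigma U = \Sigma$ on $\Sol(P)$. Hence the problem which defines $\bSigma_\alpha(P)$ is invariant under $\Gamma \mapsto U \Gamma U$, and its unique solution is block-diagonal.
\end{proof}

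\begin{proof}[\bf Proof of Corollary~\ref{cor:reweighting}]
By equivariance we may assume that $B = I_q$. If $P$ has independent blocks, then $\Sigma$ is block-diagonal by Theorem~\ref{thm:main}. If $P_\theta$ has independent blocks, then $\Sigma = C(\theta,P)/c$ is block-diagonal as well. In both cases $w_\theta$ is a product of functions of the single blocks, so multiplying or dividing by $w_\theta$ maps product measures to product measures.

No block is concentrated on a hyperplane, so a block is Gaussian if and only if it has a density whose logarithm is a polynomial of degree two. The reweighting preserves this property in both directions.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:not.symmetrized}]
Choose $p \in (1/2,\sqrt{\alpha})$ so close to $\sqrt{\alpha}$ that $\eta := p^2 + (1-p)^2 > \alpha$. Let $U,V \in \{0,1\}$ and $Z \sim N$ be independent, where $\Pr(U = 0) = \Pr(V = 0) = p$. For $\delta \ge 0$ define
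\[
	P_\delta^{\pm} \ := \ \LL \bigl( (U \pm V + \delta Z_1, Z_2, \ldots, Z_q)^\top \bigr) .
\]
The difference of two independent copies of $V$ is symmetric, so $Q(P_\delta^+) = Q(P_\delta^-)$. For $\delta > 0$, both distributions have densities.

Since $\Delta(P_0^+) = \max\{p^2, 2p(1-p)\} < \alpha$, Proposition~\ref{prop:basic}~(b) implies that the condition number of $\bSigma_\alpha(P_\delta^+)$ stays bounded as $\delta \downarrow 0$. On the other hand,
\[
	\lim_{\delta \downarrow 0} F \bigl( (0,\diag(\delta,t,\ldots,t)), P_\delta^- \bigr)
	\ = \ \eta \, (1 + 1/t)^{-(q-1)/2} \ > \ \alpha
\]
for a sufficiently large $t$. Hence $\det(\Sigma) = O(\delta)$ uniformly in $(\mu,\Sigma) \in \Sol(P_\delta^-)$. These matrices $\Sigma$ are diagonal by Theorem~\ref{thm:main}, and for $j \ge 2$,
\[
	\alpha \ \le \ \Ex \exp \bigl( - (Z_j - \mu_j)^2/(2\Sigma_{jj}) \bigr) \ \le \ \Sigma_{jj}^{1/2} .
\]
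So $\Sigma_{22} \ge \alpha^2$ and $\Sigma_{11} = O(\delta)$, uniformly on $\Sol(P_\delta^-)$. The diagonal matrix $\bSigma_\alpha(P_\delta^-)$ is the entrywise maximum of these matrices, and thus its condition number tends to infinity.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:converse}]
By equivariance, $\bmu(N) = 0$, and $\bSigma(N)$ is a multiple of $I_q$. After rescaling $\bSigma$ and the argument of $u$, we may assume that $\bSigma(N) = I_q$. Let $Y$ be a random vector with density proportional to $u(\|y\|^2) \prod_k \phi(y_k)$. We show that $Y$ is Gaussian.

\textbf{Step~1.}
Let $h_1, h_2 : \R \to \R$ be smooth, odd and compactly supported, with $\Ex(Y_j h_j(Y_j)) = 0$. Set $h_j := 0$ for $j > 2$ and $g_j := \phi h_j$. For small $\epsilon > 0$, let $P^{(\epsilon)}$ have independent coordinates with densities $p_j := \phi + \epsilon g_j$. By assumption,
\[
	\bmu(P^{(\epsilon)}) \ = \ (\mu_1,\ldots,\mu_q)^\top ,
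	\quad
	\bSigma(P^{(\epsilon)}) \ = \ \diag(\sigma_1^2,\ldots,\sigma_q^2) ,
\]
where $\mu_j \to 0$ and $\sigma_j \to 1$ as $\epsilon \downarrow 0$. With $\tilde{p}_j(y) := p_j(\mu_j + \sigma_j y)$, equations \eqref{eq:general.u} imply that
\begin{align}
\label{eq:converse.1}
	\int u(\|y\|^2) \, y_j \prod_k \tilde{p}_k(y_k) \, dy \ &= \ 0 \quad\text{for} \ j = 1,2 , \\
\label{eq:converse.2}
	\int u(\|y\|^2) \, y_1 y_2 \prod_k \tilde{p}_k(y_k) \, dy \ &= \ 0 .
\end{align}
In \eqref{eq:converse.1} we may replace $\tilde{p}_j$ with its odd part, and in \eqref{eq:converse.2} we may do so for both $\tilde{p}_1$ and $\tilde{p}_2$. The odd part of $\tilde{p}_j$ equals
\begin{align*}
	\tilde{p}_j^{\,\rm odd}(y) \
	&= \ \frac{\phi(\sigma_j y + \mu_j) - \phi(\sigma_j y - \mu_j)}{2}
		+ \epsilon \, \frac{g_j(\sigma_j y + \mu_j) + g_j(\sigma_j y - \mu_j)}{2} \\
	&= \ \mu_j \bigl( - y \phi(y) + o(1) \bigr) + \epsilon \bigl( g_j(y) + o(1) \bigr) ,
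\end{align*}
where $o(1)$ refers to the norm of $L^1((1 + |y|) \, dy)$. In the same norm, $\tilde{p}_k \to \phi$ for all $k$. Since $u$ is bounded, \eqref{eq:converse.1} becomes
\[
	\mu_j \bigl( - \Ex(Y_j^2) + o(1) \bigr) + \epsilon \bigl( \Ex(Y_j h_j(Y_j)) + o(1) \bigr) \ = \ 0 .
\]
Thus $\mu_j = o(\epsilon)$ and $\tilde{p}_j^{\,\rm odd}/\epsilon \to g_j$ for $j = 1,2$. Dividing \eqref{eq:converse.2} by $\epsilon^2$ and letting $\epsilon \downarrow 0$, we obtain
\[
	\Ex \bigl( Y_1 h_1(Y_1) \, Y_2 h_2(Y_2) \bigr) \ = \ 0 .
\]

\textbf{Step~2.}
The functions $y \mapsto y h_j(y)$ in Step~1 include all smooth even functions with compact support in $\R \setminus \{0\}$ and mean zero under $\LL(Y_1)$. These are dense among the even functions with mean zero in $L^2(\LL(Y_1))$. Hence $\cos(t_1 Y_1)$ and $\cos(t_2 Y_2)$ are uncorrelated for all $t_1, t_2 \in \R$.

The rest is Maxwell's characterization of the normal distribution. By spherical symmetry, $\Ex \exp(i t^\top Y) = \chi(\|t\|^2)$ with a continuous function $\chi$, and
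\[
	\chi(t_1^2 + t_2^2) \ = \ \Ex \bigl( \cos(t_1 Y_1) \cos(t_2 Y_2) \bigr) \ = \ \chi(t_1^2) \chi(t_2^2) .
\]
So $\chi$ is an exponential function, and $Y \sim \NN_q(0,\tau I_q)$ for some $\tau > 0$. Comparing densities yields $u(s) = \gamma \exp(-\beta s)$ almost everywhere with $\gamma > 0$. Since $u$ is bounded, $\beta \ge 0$. If $\beta = 0$, then the integrals in \eqref{eq:general.u} do not exist for densities without first moments, and every neighborhood of $N$ contains such distributions.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:pairwise}]
For $\delta > 0$ define a nonsingular linear map $y = Bx$ by
\[
	y_3 \ := \ x_2 + \delta (x_3 - t x_1)
	\quad\text{and}\quad
	y_j \ := \ x_j \quad\text{for} \ j \ne 3 .
\]
For $j = 2,3$, let $f_j$ and $\Gamma_j$ be the density and the covariance matrix of $(y_1,y_j)$ under $N$. Then $\Gamma_2 = I_2$, $\det(\Gamma_3) = 1 + \delta^2$, and $\Gamma_3 \to I_2$ as $\delta \downarrow 0$. Fix $1 < \tau < (1 - \epsilon)^{-1}$, and choose $\delta$ such that $\Gamma_3 \le \tau I_2$. The density $g$ of $\NN(0,\tau)$ satisfies
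\[
	\frac{g(y_1) g(y_j)}{f_j(y_1,y_j)} \ \ge \ \frac{\det(\Gamma_j)^{1/2}}{\tau} \ > \ 1 - \epsilon .
\]
Therefore
\[
	r_j(y_1,y_j) \ := \ \epsilon^{-1} \bigl( g(y_1) g(y_j) - (1 - \epsilon) f_j(y_1,y_j) \bigr) ,
	\quad j = 2,3 ,
\]
are positive probability densities with the same first marginal $r_1 := \epsilon^{-1} (g - (1 - \epsilon)\phi)$. Let $R$ be the distribution under which $y = Bx$ has density
\[
	\frac{r_2(y_1,y_2) \, r_3(y_1,y_3)}{r_1(y_1)} \prod_{j > 3} \phi(y_j) .
\]
Under $P = (1 - \epsilon) N + \epsilon R$, both $(y_1,y_2)$ and $(y_1,y_3)$ have distribution $\NN_2(0,\tau I_2)$. Each single $y_j$ is Gaussian under $P$, so $P$ and $R$ have finite moments of all orders.

Now let $\Sigma := \bSigma(P)$. Equivariance and the pairwise independence property imply that
\[
	0 \ = \ (B \Sigma B^\top)_{12} \ = \ \Sigma_{12} ,
	\quad
	0 \ = \ (B \Sigma B^\top)_{13} \ = \ \Sigma_{12} + \delta (\Sigma_{13} - t \Sigma_{11}) .
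\]
Hence $\Sigma_{13} = t \Sigma_{11}$, and $\Sigma_{33} \ge \Sigma_{13}^2/\Sigma_{11} = t^2 \Sigma_{11}$.
\end{proof}

\paragraph{An unconstrained reformulation.}
Let $\Xi$ be the Euclidean space of all pairs $\xi = (\mu,A) \in \R^q \times \Rqqsym$ with $\tr(A) = 0$. We identify $\Xi \times \R$ with $\Theta$ via the diffeomorphism $(\xi,s) \mapsto (\mu, e^s \exp(A))$, so that $\det(\theta) = e^{qs}$. For $P \in \PP_\alpha$,
\[
	\partial_s F(\theta,P) \ = \ 2^{-1} \int D_\theta \, w_\theta \, dP \ > \ 0 .
\]
Hence the equation $F((\xi,s),P) = \alpha$ defines a smooth function $s = s_P(\xi)$ on $\Xi$. The proof of Proposition~\ref{prop:basic} shows that $s_P$ has compact sublevel sets, that its critical points correspond to the solutions of \eqref{eq:estimating}, and that its minimizers correspond to $\Sol(P)$. At a critical point,
\[
	\nabla^2 s_P \ = \ - (\partial_s F)^{-1} \nabla_\xi^2 F .
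\]
So $P$ is regular if and only if $s_P$ has a unique minimizer and a positive definite Hessian there.

If $\check{P} \to P$, then $F(\cdot,\check{P}) \to F(\cdot,P)$ locally uniformly together with all derivatives, because these functions converge pointwise and are locally equicontinuous. By the implicit function theorem, $s_{\check{P}} \to s_P$ in the same sense. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\nabla^2 s_P(\xi)$ is positive definite, then there is a ball around $\xi$ on which $\nabla^2 s_{\check{P}}$ is positive definite for all $\check{P}$ near $P$. In particular, $s_{\check{P}}$ has at most one critical point in this ball.
\end{itemize}

\begin{proof}[\bf Proof of Theorem~\ref{thm:logconcave}]
\textbf{Step~1.}
Let $P$ itself have a log-concave density, so $\Delta(P) = 0$. Let $\theta$ be any solution of \eqref{eq:estimating}, without loss of generality $\theta = (0,I_q)$. Then $P_\theta$ has mean $0$ and covariance matrix $c I_q$ with $c \le \log 2 < 1$. By \eqref{eq:Taylor},
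\[
	\frac{d^2}{dt^2} \Big|_{t=0} \log F(\theta(t),P)
	\ = \ \Var_{P_\theta}(f) - \|v\|^2 - \frac{c}{2} \|A\|^2 .
\]
If $A \ne 0$, then by Lemma~\ref{lem:variance} in the appendix, this is at most
\[
	\Bigl( \frac{\sqrt{c}}{1 + \sqrt{c}} - \frac{1}{2} \Bigr) c \, \|A\|^2 \ < \ 0 .
\]
If $A = 0$ and $v \ne 0$, it equals $(c - 1) \|v\|^2 < 0$. Thus $s_P$ has a positive definite Hessian at every critical point.

A smooth function on $\Xi$ with this property and with compact sublevel sets has exactly one critical point, cf.\ \cite{Makelainen_etal_1981}. Indeed, the critical points are isolated, so every trajectory of the negative gradient flow converges to one of them. Their basins of attraction are open and disjoint, and they cover the connected space $\Xi$. Hence $P$ is regular, and \eqref{eq:estimating} has only one solution.

\textbf{Step~2.}
By Proposition~\ref{prop:basic}~(b), all solutions of \eqref{eq:estimating} for $\check{P}$ lie in any prescribed neighborhood of $\btheta(P)$ once $\check{P}$ is close enough to $P$. By $(*)$, such a distribution $\check{P}$ is regular and admits only one solution.

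\textbf{Step~3.}
Now let $P \in \PP_\alpha$ be any distribution for which \eqref{eq:estimating} has only one solution. After the first step of the algorithm, all iterates satisfy $F(\theta,P) = \alpha$. Consider any such $\theta$, without loss of generality $\theta = (0,I_q)$, and write $m = m(\theta,P)$, $C = C(\theta,P)$. The parameter $\theta' := (m, \det(C)^{-1/q} C)$ has determinant one. By Jensen's inequality and the inequality between arithmetic and geometric means,
\[
	\log \frac{F(\theta',P)}{\alpha}
	\ \ge \ \int \log \frac{w_{\theta'}}{w_\theta} \, dP_\theta
	\ = \ \frac{\|m\|^2 + \tr(C) - q \det(C)^{1/q}}{2}
	\ \ge \ 0 .
\]
The last inequality is strict unless $\theta$ solves \eqref{eq:estimating}. So $\det(T(\theta)) \le \det(\theta)$, with equality only for solutions of \eqref{eq:estimating}. The iterates therefore stay in a compact set, and their determinants converge. Since $T$ is continuous, any cluster point $\theta$ satisfies $\det(T(\theta)) = \det(\theta)$ and thus equals $\btheta(P)$.
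\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:regular}]
Proposition~\ref{prop:basic}~(b) and $(*)$ imply that the regular distributions form an open set on which $\btheta(\cdot)$ is continuous.

To prove denseness, let $P \in \PP_\alpha$ and $\theta \in \Sol(P)$. By Theorem~\ref{thm:logconcave} and equivariance, there is a regular Gaussian distribution $P'$ with $\btheta(P') = \theta$. On the set $\{\theta' : \det(\theta') \le \det(\theta)\}$, both $F(\cdot,P)$ and $F(\cdot,P')$ attain their maximum $\alpha$ at $\theta$, and for $P'$ there is no other maximizer. The Hessians at $\theta$ with respect to $\xi$ are negative semidefinite and negative definite, respectively. Since $F$ is linear in the distribution, $(1 - \epsilon) P + \epsilon P'$ is regular for any $\epsilon \in (0,1)$.

Now let $P$ be regular. In the coordinates $\theta = (\xi,s)$, define the bounded, continuous function $\psi_\theta := (\nabla_\xi w_\theta, \, w_\theta - \alpha)$. At $\theta = \btheta(P)$, the map $\theta \mapsto \int \psi_\theta \, dP$ vanishes. Its derivative $H$ is block triangular with diagonal blocks $\nabla_\xi^2 F$ and $\partial_s F$, so it is invertible. With $\check{\theta} := \btheta(\check{P})$,
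\[
	0 \ = \ \int \psi_{\check{\theta}} \, d\check{P}
	\ = \ \int \psi_\theta \, d\check{P} + (H + o(1)) (\check{\theta} - \theta)
	\quad\text{as} \ \check{P} \to P .
\]
This is the asserted expansion with $J = - H^{-1} \psi_\theta$, and it is preserved by the smooth change of coordinates back to $(\mu,\Sigma)$. The last statement follows from the central limit theorem, because $\hat{P}_n \to P$ almost surely.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:asymptotics}]
We use $(\mu,K)$ with $K := \Sigma^{-1}$ as coordinates and write $\hat{K} := \hat{\Sigma}_n^{-1}$. By Proposition~\ref{prop:basic}~(b), the distance between $\hat{\theta}_n$ and $\Sol(P)$ tends to zero almost surely. So $\hat{\theta}_n$ eventually lies in a fixed compact neighborhood $\KK$ of $\Sol(P)$, and $\hat{K}_{\rm ab} \to 0$ by Theorem~\ref{thm:main}.

Consider the smooth function $G(\theta,P) := \bigl( C(\theta,P)^{-1} \bigr)_{\rm ab}$ of $\theta$. If $K_{\rm ab} = 0$, then $P_\theta$ is a product measure, and $G(\theta,P) = 0$. Changing $K_{\rm ab}$ from $0$ to $tE$ multiplies $w_\theta(x)$ by $\exp \bigl( - t (x_{\rm a} - \mu_{\rm a})^\top E (x_{\rm b} - \mu_{\rm b}) \bigr)$. With $m = m(\theta,P)$ and $C = C(\theta,P)$, the resulting derivative of $C_{\rm ab}$ at $t = 0$ is
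\[
	- \int (x_{\rm a} - m_{\rm a}) (x_{\rm a} - \mu_{\rm a})^\top E \,
		(x_{\rm b} - \mu_{\rm b}) (x_{\rm b} - m_{\rm b})^\top \, P_\theta(dx)
	\ = \ - C_{\rm aa} E C_{\rm bb} .
\]
Hence the derivative of $G$ is $E$, and Taylor's formula gives
\[
	G(\theta,P) \ = \ K_{\rm ab} + O(\|K_{\rm ab}\|^2)
	\quad\text{uniformly in} \ \theta \in \KK .
\]
On the other hand, equations \eqref{eq:estimating} for $\hat{P}_n$ imply that $G(\hat{\theta}_n,\hat{P}_n) = \hat{K}_{\rm ab}/\hat{c}_n$ with $0 < \hat{c}_n \le \log 2$. With $Z_n(\theta) := G(\theta,\hat{P}_n) - G(\theta,P)$ we arrive at
\begin{equation}
\label{eq:key.expansion}
	(\hat{c}_n^{-1} - 1) \hat{K}_{\rm ab} + O(\|\hat{K}_{\rm ab}\|^2) \ = \ Z_n(\hat{\theta}_n) ,
\end{equation}
and the factor $\hat{c}_n^{-1} - 1$ is bounded away from zero.

The functions $w_\theta(x)$, $w_\theta(x) x$ and $w_\theta(x) xx^\top$ are bounded and Lipschitz continuous in $\theta \in \KK$, uniformly in $x$. Such a family is a Donsker class \citep[Example~19.7]{vanderVaart_1998}, and $G$ is a smooth function of the corresponding integrals. Thus $\sup_{\KK} \|Z_n\| = O_p(n^{-1/2})$, and \eqref{eq:key.expansion} yields $\hat{K}_{\rm ab} = O_p(n^{-1/2})$. The first assertion now follows from the identity
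\begin{equation}
\label{eq:inverse}
	(\hat{\Sigma}_n)_{\rm ab} \ = \ - \hat{K}_{\rm aa}^{-1} \hat{K}_{\rm ab}^{} (\hat{\Sigma}_n)_{\rm bb}^{} .
\end{equation}

If $\Sol(P) = \{\theta\}$, then $\hat{\theta}_n \to \theta$ and $\hat{c}_n \to c$. By asymptotic equicontinuity, $Z_n(\hat{\theta}_n) = Z_n(\theta) + o_p(n^{-1/2})$. Since $m(\theta,P) = \mu$, and since $C(\theta,P) = c \Sigma$ is block-diagonal, the delta method gives
\[
	Z_n(\theta) \ = \ - \frac{1}{\alpha c^2} \, \Sigma_{\rm aa}^{-1}
		\int w_\theta(x) (x_{\rm a} - \mu_{\rm a}) (x_{\rm b} - \mu_{\rm b})^\top \, \hat{P}_n(dx) \,
		\Sigma_{\rm bb}^{-1} + o_p(n^{-1/2}) .
\]
Together with \eqref{eq:key.expansion} and \eqref{eq:inverse}, this proves the second assertion.
\end{proof}

%==========================
\appendix
\section{Auxiliary results}
\label{sec:auxiliary}
%==========================

%--------------------------------------------------------
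\subsection{The scatter matrix determines the center}
%--------------------------------------------------------

For fixed $\Sigma$, the function $\mu \mapsto F((\mu,\Sigma),P)$ is proportional to a Gaussian mixture density and may have several global maximizers. The next lemma shows that at most one of them can solve the estimating equations. Its proof uses both standing assumptions, $q \ge 2$ and $\alpha \ge 1/2$.

\begin{Lemma}
\label{lem:two.centers}
Let $P$ be any distribution on $\R^q$. If $(\mu_+,\Sigma)$ and $(\mu_-,\Sigma)$ both solve \eqref{eq:estimating}, then $\mu_+ = \mu_-$.
\end{Lemma}

\begin{proof}[\bf Proof]
Suppose not. After an affine transformation, $\Sigma = I_q$ and $\mu_\pm = (\pm a,0,\ldots,0)^\top$ with $a > 0$. Let $w_\pm$ be the two weight functions, and let $c$ be the average of the two constants in \eqref{eq:estimating}. Then
\[
	\bar{w}(x) \ := \ \frac{w_+(x) + w_-(x)}{2} \ = \ \exp \Bigl( - \frac{\|x\|^2 + a^2}{2} \Bigr) \cosh(a x_1)
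\]
and $(w_+(x) - w_-(x))/2 = \bar{w}(x) \tanh(a x_1)$. The probability measure $R(dx) := \alpha^{-1} \bar{w}(x) \, P(dx)$ is the average of the two reweighted distributions. So \eqref{eq:estimating} implies that
\[
	\int x_1^2 \, dR \ = \ a^2 + c ,
	\quad
	\int \|x\|^2 \, dR \ = \ a^2 + qc ,
	\quad
	\int x_1 \tanh(a x_1) \, dR \ = \ a .
\]

Let $t := a \sqrt{a^2 + c}$, so $t^2$ is the mean of $(a x_1)^2$ under $R$. The functions $r \mapsto \log\cosh\sqrt{r}$ and $r \mapsto \sqrt{r} \tanh\sqrt{r}$ are concave on $[0,\infty)$. Indeed, at $r = y^2$ their derivatives are $\tanh(y)/(2y)$ and $\tanh(y)/(2y) + \cosh(y)^{-2}/2$, and both decrease in $y > 0$. By Jensen's inequality,
\[
	\int \log\cosh(a x_1) \, dR \ \le \ \log\cosh t
	\quad\text{and}\quad
	a^2 \ = \ \int a x_1 \tanh(a x_1) \, dR \ \le \ t \tanh t .
\]
The second inequality means that $a^2 + c = t^2/a^2 \ge t \coth t$. Nonnegativity of the Kullback--Leibler divergence $\int \log(\bar{w}/\alpha) \, dR$ and $q \ge 2$ now give
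\[
	\log \alpha \ \le \ \int \log \bar{w} \, dR
	\ \le \ - a^2 - \frac{qc}{2} + \log\cosh t
	\ \le \ \log\cosh t - t \coth t .
\]
As a function of $t > 0$, the right-hand side has derivative $(t - \tanh t)/\sinh(t)^2 > 0$, and it tends to $- \log 2$ as $t \to \infty$. Hence $\alpha < 1/2$, a contradiction.
\end{proof}

%--------------------------------------------------------
\subsection{A variance inequality for log-concave distributions}
%--------------------------------------------------------

The next lemma is obtained with the method which \cite{Cordero_etal_2004} introduced for the (B) conjecture. Their argument gives the factor $1/2$ in place of $\sqrt{c}/(1 + \sqrt{c})$. The strict improvement needed in Theorem~\ref{thm:logconcave} comes from the following inequality of \citet[Theorem~1.3]{Klartag_2023}. Let $R$ have a density proportional to $\exp(-\|x\|^2/2) p(x)$ with a log-concave probability density $p$, and let $\kappa$ be the largest eigenvalue of the covariance matrix of $R$. Then
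\begin{equation}
\label{eq:Klartag}
	\Var_R(h) \ \le \ \sqrt{\kappa} \int \|\nabla h\|^2 \, dR
\end{equation}
for all locally Lipschitz functions $h$ for which the right-hand side is finite.

\begin{Lemma}
\label{lem:variance}
Let $R$ be as above, with mean $0$ and covariance matrix $c I_q$. For $v \in \R^q$, $A \in \Rqqsym$ and $f(x) := v^\top x + x^\top A x/2$,
\[
	\Var_R(f) \ \le \ \|v\|^2 + \frac{\sqrt{c}}{1 + \sqrt{c}} \, c \, \|A\|^2 .
\]
\end{Lemma}

\begin{proof}[\bf Proof]
We drop the assumptions about mean and covariance and show that
\begin{equation}
\label{eq:variance}
	\Var_R(f) \ \le \ \|b_f\|^2 + \frac{1}{1 + \lambda} \int \|\nabla f - b_f\|^2 \, dR ,
\end{equation}
where $\lambda := \kappa^{-1/2}$ and $b_f := \int \nabla f \, dR$. In the setting of the lemma, $\kappa = c$, $b_f = v$, and the integral equals $c \|A\|^2$.

It suffices to prove \eqref{eq:variance} for smooth and positive $p$. Indeed, the convolution of $p$ with $\NN_q(0,\delta I_q)$ is smooth, positive and log-concave, and it tends to $p$ in $L^1$ as $\delta \downarrow 0$. Then all moments of the corresponding distributions $R$ converge, and \eqref{eq:variance} involves only moments.

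So let $R(dx) = e^{-V(x)} \, dx$ with smooth $V$ and $\nabla^2 V \ge I_q$. For smooth, compactly supported $g$, let $Lg := \tr(\nabla^2 g) - \nabla V^\top \nabla g$ and $b_g := \int \nabla g \, dR$. Integration by parts (Bochner's formula) and \eqref{eq:Klartag}, applied to the partial derivatives of $g$, show that
\begin{align*}
	\int (Lg)^2 \, dR \
	&= \ \int \bigl( \|\nabla^2 g\|^2 + \nabla g^\top \nabla^2 V \, \nabla g \bigr) \, dR \\
	&\ge \ \|b_g\|^2 + (1 + \lambda) \int \|\nabla g - b_g\|^2 \, dR .
\end{align*}
With $f_0 := f - \int f \, dR$, another integration by parts gives
\begin{align*}
	\int f_0^2 \, dR - \int (f_0 + Lg)^2 \, dR \
	&= \ 2 \int \nabla f^\top \nabla g \, dR - \int (Lg)^2 \, dR \\
	&\le \ 2 b_f^\top b_g^{} - \|b_g\|^2
		+ 2 \int (\nabla f - b_f)^\top (\nabla g - b_g) \, dR \\
	&\qquad - \ (1 + \lambda) \int \|\nabla g - b_g\|^2 \, dR .
\end{align*}
Completing the squares bounds this by the right-hand side of \eqref{eq:variance}.

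It remains to note that the functions $Lg$ are dense among the functions with mean zero in $L^2(R)$, as observed by \cite{Cordero_etal_2004}. Indeed, if $h \in L^2(R)$ is orthogonal to all of them, then $h$ is smooth with $Lh = 0$ by elliptic regularity. Hence $\int \|\nabla(\eta h)\|^2 \, dR = \int h^2 \|\nabla \eta\|^2 \, dR$ for any smooth, compactly supported $\eta$. Take $\eta(x) = \eta_0(x/k)$, where $\eta_0 = 1$ near the origin. Letting $k \to \infty$ shows that $h$ is constant.
\end{proof}

%===========
% References
%===========

\end{document}
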